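\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[From Green's identity to the density of states]{The anti-symmetric Gaussian
$\alpha$-ensemble: from Green's identity to the density of states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The matrices of Dyson's type I disordered chain are anti-symmetric and tridiagonal, with
i.i.d.~squared entries. For gamma distributed entries of shape $\alpha$, Forrester and Mazzuca
expressed the limiting mean spectral measure through a Whittaker function, and obtained the mean
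density of states from it by a derivative in $\alpha$. Their argument passes through
$\beta$-ensembles at high temperature and a comparison of moments. We give a short proof, for all
$\alpha>0$, which uses neither. At a site joining two chains of shapes $a$ and $b$, Green's
identity for Kummer's equation shows the mean resolvent to be a divided difference in $(a,b)$.
The case $b=0$ gives the spectral measure, and the case $b=a$ gives the density of states.
\end{abstract}

\maketitle

\section{Introduction}

The anti-symmetric Gaussian $\alpha$-ensemble consists of the $N\times N$ random matrices
\begin{equation}\label{A}
A_N=\begin{bmatrix}
0&\sqrt{\lambda_1}\\
-\sqrt{\lambda_1}&0&\ddots\\
&\ddots&\ddots&\sqrt{\lambda_{N-1}}\\
&&-\sqrt{\lambda_{N-1}}&0
\end{bmatrix},
\end{equation}
where the couplings $\lambda_j$ are independent with the gamma distribution $\Gamma[\alpha,1]$.
Their probability density function (PDF) is thus
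$\lambda^{\alpha-1}e^{-\lambda}/\Gamma(\alpha)$, $\lambda>0$. Up to scale, this is the solvable
case of Dyson's type I chain of oscillators \cite{Dy53}, the squared frequencies being the
eigenvalues of $-A_N^2$.

With $\langle\cdot\rangle$ the ensemble average, attach to each site $j$ the probability measure
$\nu_{N,j}$ on $[0,\infty)$ specified by
\begin{equation}\label{nu}
\int f(y)\,\nu_{N,j}(dy)=\big\langle\, f(-A_N^2)_{jj}\,\big\rangle
\end{equation}
for bounded continuous $f$. In squared variables, the mean spectral measure is the weak limit of
$\nu_{N,1}$, and the mean density of states is the weak limit of $N^{-1}\sum_{j}\nu_{N,j}$.
Both can be written in terms of
\begin{equation}\label{r}
r_\alpha(y)=\frac{1}{|\Gamma(\alpha)\,W_{-\alpha+1/2,0}(-y)|^2},\qquad y>0,
\end{equation}
where $W_{\kappa,\mu}$ is the Whittaker function. The modulus is the same on both sides of its cut.

\begin{theorem}\label{T}
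(Forrester and Mazzuca \cite[Theorem 6.1]{FM21}.) For every $\alpha>0$, as $N\to\infty$,
\begin{equation}\label{main}
\nu_{N,1}\to\frac{r_\alpha(y)}{\alpha}\,dy,\qquad
\frac1N\sum_{j=1}^N\nu_{N,j}\to\frac{\partial r_\alpha(y)}{\partial\alpha}\,dy,
\end{equation}
weakly as probability measures. Equivalently, in the variable $x=\sqrt y>0$, the mean spectral
measure has density $\rho(x;\alpha)=2x\,r_\alpha(x^2)/\alpha$, and the mean density of states has
density $\frac{\partial}{\partial\alpha}\big(\alpha\rho(x;\alpha)\big)$.
\end{theorem}

The proof in \cite{FM21} rests on three substantial inputs. These are the eigenvalue PDF of the
tridiagonal anti-symmetric $\beta$-ensemble \cite{DF10}; the limiting density of the Laguerre
$\beta$-ensemble with $\beta$ proportional to $1/N$ \cite{ABMV13,TT19}, taken at a boundary value
of its parameter; and the lattice path computation of moments in \cite{Ma20}, which produces the
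derivative in $\alpha$. The theorem has since been applied to the Volterra lattice \cite{GGGM22}.
For related tridiagonal models, the density of states \cite{Sp20,GM22} and the random spectral
measure \cite{NTT26} have likewise been found by way of $\beta$-ensembles.

Dyson's own calculation, reviewed in \cite{Fo21}, is different. He expressed the logarithm of the
characteristic polynomial through a random continued fraction and found the stationary law of that
fraction. This gives a ratio of two integrals, whose analytic continuation he made explicit for
integer $\alpha$. It is also recorded in \cite[\S4]{Fo21} that the functional form \eqref{r} had
arisen earlier as a spectral density of the chain; see \cite{CT16} for the spectral theory of such
models.

Here both limits in \eqref{main} are deduced from a single identity. For $a,z>0$ put
\begin{equation}\label{U}
U_a(z)=\frac1{\Gamma(a)}\int_0^\infty t^{a-1}(1+t)^{-a}e^{-zt}\,dt,\qquad
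S_a(z)=-\frac{U_a'(z)}{U_a(z)},
\end{equation}
and let $\xi_a=\xi_a(z)$ be a positive random variable with PDF proportional to the integrand.
For $a=0$ set $U_0=1$ and $S_0=\xi_0=r_0=0$. We denote divided differences by
\begin{equation}\label{dd}
S_{a,b}=\frac{S_a-S_b}{a-b}\quad(b\ne a),\qquad S_{a,a}=\frac{\partial S_a}{\partial a},
\end{equation}
and define $r_{a,b}$ in the same way. The two densities in \eqref{main} are then $r_{\alpha,0}$
and $r_{\alpha,\alpha}$.

\begin{proposition}\label{P}
Let $a,z>0$ and $b\ge0$, and let $\xi_b'$ be a copy of $\xi_b$ independent of $\xi_a$. Then
\begin{equation}\label{key}
\Big\langle\frac1{1+\xi_a+\xi_b'}\Big\rangle=z\,S_{a,b}(z).
\end{equation}
\end{proposition}

The left-hand side will turn out to be a mean diagonal resolvent entry, with $\xi_a$ and $\xi_b'$
accounting for the chain to the right and to the left of the site. At the end of the chain there is
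nothing to the left, so $b=0$. In the bulk the two sides are alike, so $b=a$, and this is why a
derivative appears. No eigenvalue PDF, auxiliary ensemble, moment problem or characteristic
polynomial is needed. We quote only Stieltjes inversion and textbook formulas for $U_a$.

Several ingredients are borrowed. The law of $\xi_a$ is Dyson's stationary law
\cite[Eq.~(59)]{Dy53}; a two-parameter extension due to Letac is described in \cite[\S2.3]{Fo21}.
Convergence to it is shown by the usual contraction argument for iterated random functions
\cite{DF99}. Averaging a Green function over independent left and right Riccati variables goes back
at least to Halperin \cite{Ha65}. Inverting a logarithmic derivative by means of a Wronskian is
also a known device, used for example in \cite[\S5]{FM21}. Our contribution is the use of
\eqref{key}, which we have not met in the literature on this model, to obtain both limits at once.

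Section \ref{S2} collects the standard material. The mean resolvent is computed in Section
\ref{S3}, and inverted in Section \ref{S4} to prove Theorem \ref{T}. Section \ref{S5} interprets
the remaining values of $b$.

\begin{remark}
1.~The entries of \eqref{A} are written $\tilde\chi_\alpha$ in \cite{FM21}, where
$\tilde\chi_k^2$ has distribution $\Gamma[k/2,1]$. The densities stated there have means $\alpha$
and $2\alpha$ in the variable $y$. They therefore refer to $\tilde\chi_{2\alpha}$, which is our
normalisation. The other reading only replaces $\alpha$ by $\alpha/2$.

2.~Conjugation by ${\rm diag}\,((-1)^j)$ changes the sign of $A_N$. Hence the analogues of
\eqref{nu} for the Hermitian matrix $iA_N$ are even, and no information is lost by squaring. On the
whole real line the limiting densities are $|x|\,r_{\alpha,0}(x^2)$ and
$|x|\,r_{\alpha,\alpha}(x^2)$.
\end{remark}

\section{Preliminaries}\label{S2}

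\subsection{Stieltjes transforms and resolvent entries}
For a probability measure $\nu$ on $[0,\infty)$, the transform $T_\nu(z)=\int(z+y)^{-1}\nu(dy)$ is
analytic off $(-\infty,0]$. We use two standard facts.
\begin{enumerate}
\item[(i)] If the measures $\nu_N$ have bounded means and $T_{\nu_N}(z)\to T(z)$ for all $z>0$,
then $\nu_N$ converges weakly to a probability measure $\nu$ with $T_\nu=T$. (The sequence is
tight, and a measure is determined by its transform on $z>0$.)
\item[(ii)] If $T_\nu$ extends continuously from the upper half plane to $(-\infty,0)$, then on
$(0,\infty)$ the measure $\nu$ has density $-\pi^{-1}{\rm Im}\,T_\nu(-y+i0)$. Moreover
$\nu(\{0\})=\lim_{z\to0^+}zT_\nu(z)$.
\end{enumerate}

Fix $z>0$, and define finite continued fractions by
\begin{equation}\label{K}
K(\lambda_1,\dots,\lambda_n)=\phi_{\lambda_1}\circ\cdots\circ\phi_{\lambda_n}(0),\qquad
\phi_\lambda(\xi)=\frac{\lambda}{z(1+\xi)},
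\end{equation}
with $K=0$ when $n=0$. Let $R=(I+z^{-1/2}A_N)^{-1}$. By anti-symmetry,
$\frac12(R+R^T)=z(zI-A_N^2)^{-1}$, and so $\langle R_{jj}\rangle=zT_{\nu_{N,j}}(z)$.

Deleting row and column $j$ splits $I+z^{-1/2}A_N$ into two blocks. If $R^+$ and $R^-$ are the
inverses of the blocks with indices greater than and less than $j$, the Schur complement formula
reads
\[
\frac1{R_{jj}}=1+\frac{\lambda_j}{z}R^+_{j+1,j+1}+\frac{\lambda_{j-1}}{z}R^-_{j-1,j-1},
\]
where a term is omitted if its block is empty. Repeating this within each block gives
\begin{equation}\label{R}
zT_{\nu_{N,j}}(z)=\Big\langle
\frac1{1+K(\lambda_j,\dots,\lambda_{N-1})+K(\lambda_{j-1},\dots,\lambda_1)}\Big\rangle .
\end{equation}
The two continued fractions here are independent, since they have no coupling in common.

\subsection{Explicit formulas for the Tricomi function}
The integral in \eqref{U} is Tricomi's function $U(a,1,z)$ \cite[(13.4.4)]{DLMF}. It satisfies
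Kummer's equation \cite[(13.2.1)]{DLMF}, which we write as
\begin{equation}\label{ode}
\big(ze^{-z}U_a'\big)'=a\,e^{-z}U_a .
\end{equation}
This also holds for $U_0=1$. For $a>0$ we have \cite[(13.14.3), (13.2.9)]{DLMF}
\begin{gather}
W_{-a+1/2,0}(z)=z^{1/2}e^{-z/2}U_a(z),\label{W}\\
\Gamma(a)U_a(z)=-\sum_{k=0}^\infty\frac{(a)_k}{(k!)^2}\,z^k
\big(\log z+\psi(a+k)-2\psi(1+k)\big),\label{series}
\end{gather}
where $\psi$ is the digamma function. The series converges locally uniformly. It continues $U_a(z)$
to a function jointly analytic in $\log z\in\mathbb C$ and ${\rm Re}\,a>0$.

\section{Computing the mean resolvent --- stationarity and Green's identity}\label{S3}

We first find the limit of the continued fractions in \eqref{R}.

\begin{lemma}\label{L1}
Let $a,z>0$ and let the $\lambda_j$ be i.i.d.~with distribution $\Gamma[a,1]$. Then
$X_n=K(\lambda_1,\dots,\lambda_n)$ converges in distribution to $\xi_a$.
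\end{lemma}

\begin{proof}
Take $\xi_a$ independent of the $\lambda_j$. Given $\xi_a=t$, the variable
$\phi_{\lambda_1}(\xi_a)$ has PDF $z^a(1+t)^as^{a-1}e^{-z(1+t)s}/\Gamma(a)$. The joint PDF of
$\phi_{\lambda_1}(\xi_a)$ and $\xi_a$ is therefore proportional to
\[
(st)^{a-1}e^{-z(s+t+st)} .
\]
This is symmetric in $s$ and $t$, so the two variables have the same law. By iteration,
$Y_n=\phi_{\lambda_1}\circ\cdots\circ\phi_{\lambda_n}(\xi_a)$ has the law of $\xi_a$ for every $n$.

In the coordinate $\theta=\log(1+\xi)\ge0$, the map $\phi_\lambda$ is
$\theta\mapsto\log(1+\lambda e^{-\theta}/z)$. Its derivative has modulus at most
$\lambda/(z+\lambda)$. Hence
\[
\big\langle|\log(1+X_n)-\log(1+Y_n)|\big\rangle\le
\Big\langle\frac{\lambda_1}{z+\lambda_1}\Big\rangle^{\!n}\big\langle\log(1+\xi_a)\big\rangle\to0 .
\qedhere
\]
\end{proof}

It remains to evaluate the resulting average, which is the content of Proposition \ref{P}.

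\begin{proof}[Proof of Proposition \ref{P}]
By \eqref{U}, $\langle e^{-s\xi_a}\rangle=U_a(z+s)/U_a(z)$ for $s\ge0$, and similarly for $\xi_b'$.
Using $1/x=\int_0^\infty e^{-sx}ds$ and independence,
\begin{equation}\label{lap}
\Big\langle\frac1{1+\xi_a+\xi_b'}\Big\rangle
=\int_0^\infty e^{-s}\,\frac{U_a(z+s)\,U_b(z+s)}{U_a(z)\,U_b(z)}\,ds .
\end{equation}
From \eqref{ode} we have Green's identity
\begin{equation}\label{green}
\frac{d}{dt}\Big(te^{-t}\big(U_a'(t)U_b(t)-U_a(t)U_b'(t)\big)\Big)=(a-b)\,e^{-t}U_a(t)U_b(t).
\end{equation}
Integrate over $z<t<\infty$. There is no contribution from infinity, because \eqref{U} shows that
$U_a$, $U_b$ and their derivatives are bounded on this range. After division by
$e^{-z}U_a(z)U_b(z)$, we find that $(a-b)$ times \eqref{lap} equals $z(S_a(z)-S_b(z))$. This is
\eqref{key} for $b\ne a$. The integrand in \eqref{lap} is at most $e^{-s}$, so the case $b=a$
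follows by dominated convergence as $b\to a$.
\end{proof}

\section{Inverting the mean resolvent --- the limiting densities}\label{S4}

One inversion serves for all $a$ and $b$.

\begin{lemma}\label{L2}
Let $a>0$ and $b\ge0$. A probability measure $\nu$ on $[0,\infty)$ with $T_\nu(z)=S_{a,b}(z)$ for
all $z>0$ is absolutely continuous, with density $r_{a,b}$.
\end{lemma}

\begin{proof}
Write $u=\Gamma(a)U_a$. As $z\to0$ with $0\le\arg z\le\pi$, the series \eqref{series} gives
\begin{equation}\label{small}
u(z)=-\log z+c+O(z\log z),\qquad zu'(z)=-1+O(z\log z),
\end{equation}
with $c$ real. In particular $zS_a(z)\to0$ as $z\to0^+$. Since $\xi_b'\ge0$, \eqref{key} shows that
$0\le zS_{a,b}(z)\le zS_{a,0}(z)=zS_a(z)/a$ for $z>0$. Thus $\nu(\{0\})=0$, by (ii).

Now let $z<0$, with $\arg z=\pi$. Both $u$ and $\bar u$ solve the real equation \eqref{ode}, so the
Wronskian expression $ze^{-z}\,{\rm Im}(u'\bar u)$ is constant. By \eqref{small} its limit as
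$z\to0^-$ is $-\pi$. It follows that $u$ has no zero on this ray, and that
\begin{equation}\label{im}
-\frac1\pi\,{\rm Im}\,S_a(-y+i0)=\frac{{\rm Im}(u'\bar u)}{\pi|u|^2}\bigg|_{z=-y+i0}
=\frac{e^{-y}}{y\,|u(-y+i0)|^2}=r_a(y),
\end{equation}
where the last equality is \eqref{W}.

The function $S_{a,b}$ is meromorphic off $(-\infty,0]$, so it coincides with $T_\nu$ there. As $u$
does not vanish on the upper side of the cut, $S_a(z)$ is jointly analytic in $a$ and $\log z$ near
each point of that side. The same is true of $S_b$ if $b>0$, while $S_0=r_0=0$. Hence $S_{a,b}$
extends continuously to the cut from above, and we may take the divided difference (for $b=a$, the
derivative) of \eqref{im}. This gives $-\pi^{-1}{\rm Im}\,T_\nu(-y+i0)=r_{a,b}(y)$, and (ii)
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T}]
Fix $z>0$. In \eqref{R} a bounded continuous function is applied to two independent continued
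fractions, of lengths $N-j$ and $j-1$. For $j=1$ the second of these is $0=\xi_0$. Lemma \ref{L1}
and Proposition \ref{P} therefore give
\[
T_{\nu_{N,1}}(z)\to S_{\alpha,0}(z)\quad(N\to\infty),\qquad
T_{\nu_{N,j}}(z)\to S_{\alpha,\alpha}(z)\quad\big(\min(j-1,N-j)\to\infty\big).
\]
All these transforms lie in $[0,1/z]$, and for fixed $L$ at most $2L$ sites have
$\min(j-1,N-j)<L$. So the average of $T_{\nu_{N,j}}(z)$ over $j$ also tends to
$S_{\alpha,\alpha}(z)$.

The mean of $\nu_{N,j}$ is $\langle(-A_N^2)_{jj}\rangle\le2\alpha$. By (i), both sequences in
\eqref{main} converge weakly, and by Lemma \ref{L2} the limits have densities
$r_{\alpha,0}=r_\alpha/\alpha$ and $r_{\alpha,\alpha}=\partial r_\alpha/\partial\alpha$. The
substitution $y=x^2$ gives the statement in the variable $x$.
\end{proof}

\section{Application to a disordered chain with an interface}\label{S5}

The other values of $b$ describe two of Dyson's chains joined at a site.

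\begin{corollary}\label{C}
Let $a,b>0$. In \eqref{A}, take the couplings to be independent, with $\lambda_k$ distributed as
$\Gamma[b,1]$ for $k<j$ and as $\Gamma[a,1]$ for $k\ge j$. As $j$ and $N-j$ both tend to infinity,
$\nu_{N,j}$ converges weakly to the probability measure with density $r_{a,b}$.
\end{corollary}

\begin{proof}
The formula \eqref{R} still applies, and by Lemma \ref{L1} its two continued fractions converge in
distribution to $\xi_a$ and $\xi_b'$. The mean of $\nu_{N,j}$ is at most $a+b$. The claim follows
from Proposition \ref{P}, (i) and Lemma \ref{L2}.
\end{proof}

\begin{remark}
Low order moments give a check. Counting closed paths from the junction, the first two moments of
$\nu_{N,j}$ in Corollary \ref{C} are, for $3\le j\le N-2$,
\begin{gather*}
\langle\lambda_{j-1}+\lambda_j\rangle=a+b,\\
\big\langle(\lambda_{j-1}+\lambda_j)^2+\lambda_j\lambda_{j+1}+\lambda_{j-1}\lambda_{j-2}\big\rangle
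=2(a^2+ab+b^2)+a+b .
\end{gather*}
These are indeed divided differences, of $a^2$ and of $2a^3+a^2$. At $a=b=\alpha$ they reduce to
$2\alpha$ and $2\alpha(1+3\alpha)$, the moments of the density of states listed in
\cite[\S6]{FM21}.
\end{remark}

\end{document}
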